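\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Minimal Model Program for horospherical varieties\\ via the slices of one polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B.~Pasquier's description of the Minimal Model Program for $\Qbb$-Gorenstein projective horospherical varieties, including his results for a general polarization of a $\Qbb$-factorial variety. The polytopes of the divisors $D+\epsilon K_X$ are the slices of a single polytope, and the steps of the program take place exactly at the heights of its vertices.
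\end{abstract}

\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) simplifies a projective variety by a sequence of operations directed by the canonical divisor. When a group acts with finitely many orbits, one can hope to perform these operations by hand. M.~Reid did so for $\Qbb$-factorial toric varieties \cite{Rei83}, and M.~Brion established the MMP for $\Qbb$-factorial spherical varieties \cite{Bri93}. Horospherical varieties lie between toric and spherical ones. For them, B.~Pasquier \cite{Pas15} showed that the whole program can be followed on a one-parameter family of moment polytopes, assuming only that the variety is $\Qbb$-Gorenstein. The aim of this paper is to give a simpler proof of his two theorems.

We work over $\Cbb$. A contraction is a morphism $\phi:X\to Y$ of normal projective varieties with $\phi_*\mathcal O_X=\mathcal O_Y$. It is the contraction of a face of the cone of curves $NE(X)$ if the curves it contracts are exactly those with class in this face. A face is $K$-negative (resp.\ $K$-positive) if $K_X$ is negative (resp.\ positive) on its non-zero elements. The program of \cite{Pas15} stops if $K_X$ is nef. Otherwise it asks for the contraction $\phi:X\to Y$ of a non-zero $K$-negative face, and there are three cases.
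\begin{itemize}
\item If $\dim Y<\dim X$, then $\phi$ is a Mori fibration and the program stops.
\item If $\phi$ is birational and $Y$ is $\Qbb$-Gorenstein, then $\phi$ has to contract a divisor, and the program goes on with $Y$.
\item Otherwise there has to be a flip, that is, a small contraction $\phi^+:X^+\to Y$ of a non-zero $K$-positive face with $X^+$ $\Qbb$-Gorenstein. The program goes on with $X^+$.
\end{itemize}

Let $G$ be a connected reductive group, $B$ a Borel subgroup and $X$ a projective horospherical $G$-variety, with weight lattice $M$. It has finitely many $B$-stable prime divisors $D_i$, $i\in I$, and each of them defines a linear form $\rho_i$ on $M$ (see Section~\ref{sec:notation}). We have $-K_X=\sum c_iD_i$ with explicit integers $c_i>0$. Any ample $\Qbb$-Cartier $\Qbb$-divisor $D$ can be written $\sum d_iD_i$ up to linear equivalence. Set
$$\Pi:=\{(m,\epsilon)\in M_\Qbb\times\Qbb_{\geq0}\ \mid\ \langle m,\rho_i\rangle+d_i-\epsilon c_i\geq0\ \text{ for all } i\in I\}.$$
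We call $\epsilon$ the height, and we denote by $Q^\epsilon\subset M_\Qbb$ the slice of $\Pi$ at height $\epsilon$. Every non-empty slice has a colored normal fan, and so defines a horospherical $G$-variety $X^\epsilon$ (Definition~\ref{def:XQ}). Since a point is its own minimal model, we always suppose that $\dim X>0$.

\begin{teo}\label{th:main}
Suppose that $X$ is $\Qbb$-Gorenstein, and let $D$ be any ample $\Qbb$-Cartier $\Qbb$-divisor. Then $\Pi$ is a polytope, whose vertices have heights $0=\epsilon_0<\epsilon_1<\dots<\epsilon_k$ with $k\geq1$. For $1\leq j\leq k$, the variety $X^\epsilon$ is the same for all $\epsilon\in\,]\epsilon_{j-1},\epsilon_j[$. Denote it by $X_j$, and set $Y_j:=X^{\epsilon_j}$. All these varieties are projective, the $X_j$ are $\Qbb$-Gorenstein, and there are $G$-equivariant contractions
$$X=X_1\xrightarrow{\ \phi_1\ }Y_1\xleftarrow{\ \phi_1^+\ }X_2\xrightarrow{\ \phi_2\ }\ \cdots\ \xleftarrow{\ \phi_{k-1}^+\ }X_k\xrightarrow{\ \phi_k\ }Y_k$$
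which form a complete run of the MMP. More precisely:
\begin{enumerate}
\item every $\phi_j$ is the contraction of a non-zero $K$-negative face of $NE(X_j)$;
\item $\phi_j$ is birational for $j<k$, and $\dim Y_k<\dim X$;
\item if $j<k$ and $Y_j$ is $\Qbb$-Gorenstein, then $\phi_j$ contracts a divisor and $\phi_j^+$ is an isomorphism;
\item if $j<k$ and $Y_j$ is not $\Qbb$-Gorenstein, then $\phi_j^+$ is small and is the contraction of a non-zero $K$-positive face of $NE(X_{j+1})$.
\end{enumerate}
\end{teo}

This is \cite[Theorem 1]{Pas15}, with its description of each step, together with a formula for the values of $\epsilon$ at which the steps occur. Here is an example taken from that paper.

\begin{ex}\label{ex:flip}
Let $G=\operatorname{SL}_3$, with simple roots $\alpha,\beta$, and let $M=\Zbb(\varpi_\alpha+2\varpi_\beta)\simeq\Zbb$. Let $X$ be the variety with one $G$-stable prime divisor $D_1$ and whose fan has the single color $\beta$. For $D=3D_1+2D_\alpha+2D_\beta$, the polytope $\Pi$ is defined by $\epsilon\geq 0$ and the non-negativity of
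$$\ell_1=-m+3-\epsilon,\qquad \ell_\alpha=m+2-2\epsilon,\qquad \ell_\beta=2m+2-2\epsilon .$$
\begin{center}
\begin{tikzpicture}[scale=1.5]
\draw[thick,fill=gray!15] (-1,0)--(3,0)--(1.333,1.667)--(0,1)--cycle;
\draw[dashed] (-1.3,1)--(3.2,1) node[right]{$Y_1\quad(\epsilon_1=1)$};
\draw[dashed] (-1.3,1.667)--(3.2,1.667) node[right]{$Y_2\quad(\epsilon_2=5/3)$};
\node at (1,0.5) {$X_1$};
\node at (1.2,1.25) {$X_2$};
\node at (-1.05,0.55) {$\ell_\beta=0$};
\node at (0.15,1.42) {$\ell_\alpha=0$};
\node at (3,0.55) {$\ell_1=0$};
\end{tikzpicture}
\end{center}
The left end of the slice carries the color $\beta$ below height $1$, both colors at height $1$, and the color $\alpha$ above. So the program consists of a flip which exchanges the two colors, followed by a Mori fibration onto $Y_2=\Pbb^2$.
\end{ex}

For a general $D$ one comes back to the $\Qbb$-factorial program. This is \cite[Theorem 2]{Pas15}.

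\begin{teo}\label{th:general}
Suppose that $X$ is $\Qbb$-factorial. If the ample divisor $D$ avoids a certain finite union of proper linear subspaces of $\Qbb^I$, then:
\begin{enumerate}
\item every $X_j$ is $\Qbb$-factorial, and for $j<k$ the variety $Y_j$ is $\Qbb$-factorial if and only if it is $\Qbb$-Gorenstein;
\item every $\phi_j$, and every $\phi_j^+$ which is not an isomorphism, is the contraction of a ray;
\item the general fiber of $\phi_k$ is a $\Qbb$-factorial projective horospherical variety of Picard number one. Its moment polytopes are simplices which meet each wall of the dominant chamber along a facet.
\end{enumerate}
\end{teo}

The proof in \cite{Pas15} has three main ingredients: a long study of one-parameter systems of inequalities, from which the family is built by induction; a polyhedral criterion for the existence of equivariant morphisms; and Brion's description of $NE(X)$, completed by a study of $B$-stable curves. The first one is used again in \cite{Pas18}, and extended to two parameters in \cite{FP22}. We replace it by the fact that the heights of a face of $\Pi$ fill a segment whose ends are heights of vertices (Lemma~\ref{lem:slices}). The other two are not needed. Indeed, every morphism of the program is defined by a semiample divisor $D+bK$, and the sign of $K$ on the contracted curves follows by comparison with an ample divisor $D+\epsilon K$. We use no result of \cite{Pas15} or \cite{Bri93}, and no general theorem of the MMP.

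Several ideas come from earlier work. The family $(Q^\epsilon)$, and the idea of making $D$ general by avoiding linear subspaces, are Pasquier's. In the toric case $\Pi$ is the \emph{mountain} of S.~Di Rocco, C.~Haase, B.~Nill and A.~Paffenholz \cite{DHNP13}, who read the first and the last critical values on its vertices; the link between its slices and the toric MMP with scaling is described in \cite{Nob12,AM13}. Viewing an MMP with scaling as a sequence of ample models is standard \cite{HK00,BCHM10,KKL16}. Existence and termination of flips for $\Qbb$-Gorenstein spherical varieties are also obtained in \cite{Pas14}, from a finite generation result of \cite{Bri93} and a comparison of discrepancies, without the description by polytopes.

Section~\ref{sec:horo} recalls the classical results we need and attaches varieties and morphisms to polytopes. Section~\ref{sec:slices} contains the lemma on the slices of $\Pi$. Theorems~\ref{th:main} and~\ref{th:general} are proved in Section~\ref{sec:MMP}, and Section~\ref{sec:examples} gives two more examples.

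\section{Horospherical varieties and polytopes}\label{sec:horo}

\subsection{Notation and classical results}\label{sec:notation}

References for this subsection are \cite{Kno91,Pas08,Tim11}. Fix a maximal torus $T\subset B$. Let $S$ be the set of simple roots and $U^-$ the unipotent radical of the Borel subgroup opposite to $B$. Up to conjugation, a horospherical subgroup is a closed subgroup $H\supset U^-$. Then $P:=TH$ is parabolic and normalizes $H$, and $P/H$ is a torus. Let $R\subset S$ be the set of simple roots of the Levi subgroup of $P$, and $M$ the character lattice of $P/H$. The subgroups $H$ correspond bijectively to the pairs $(R,M)$ where $R\subset S$ and $M$ is a lattice of characters of $T$ orthogonal to the coroots of $R$. We have $H\subset H'$ if and only if $R\subset R'$ and $M\supset M'$. Up to scalars, the $B$-eigenvectors of $\Cbb(G/H)$ are functions $f_m$ of weight $m\in M$. Let $N$ be the lattice dual to $M$.

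A $G/H$-embedding is a normal $G$-variety $X$ with a base point whose orbit is open and whose stabilizer is $H$. The $B$-orbit $X^0$ of the base point is open, and its complement is the union of the $B$-stable prime divisors $D_i$, $i\in I$. Define $\rho_i\in N$ by $\dv f_m=\sum\langle m,\rho_i\rangle D_i$. The $D_i$ that meet $G/H$ are called colors. They are the closures of the inverse images of the Schubert divisors of $G/P$. We index them by $\alpha\in S\setminus R\subset I$, and then $\rho_\alpha=\alpha^\vee|_M$. The other $D_i$ are $G$-stable. For a $G$-orbit $O$ and a subset $J\subset I$, we set
$$J_O:=\{i\in I\mid O\subset D_i\},\qquad \sigma(J):=\Bigl(\sum_{i\in J}\Qbb_{\geq0}\,\rho_i,\ J\cap(S\setminus R)\Bigr).$$

A colored cone is a pair $(\Cc,\Fc)$, where $\Cc\subset N_\Qbb$ is a strictly convex polyhedral cone, $\Fc\subset S\setminus R$, and $\rho_\alpha\in\Cc\setminus\{0\}$ for $\alpha\in\Fc$. Its faces are the pairs $(\Cc',\{\alpha\in\Fc\mid\rho_\alpha\in\Cc'\})$ with $\Cc'$ a face of $\Cc$. A colored fan is a finite set of colored cones, closed under taking faces, with pairwise disjoint relative interiors.

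We identify the $B$-stable $\Qbb$-divisors $E=\sum e_iD_i$ with the vectors of $\Qbb^I$. To such an $E$ and to $m\in M_\Qbb$ we attach
$$\ell_i(m):=\langle m,\rho_i\rangle+e_i,\qquad Z(m):=\{i\in I\mid\ell_i(m)=0\},\qquad Q(E):=\{m\mid\ell_i(m)\geq0\text{ for all }i\}.$$
The set $Z(m)$ is called the zero set of $m$. We use the following four results.

\begin{description}
\item[(A) Luna--Vust classification \cite{Kno91}.] The pairs $\sigma(J_O)$ form a colored fan, and this gives a bijection between isomorphism classes of $G/H$-embeddings and colored fans. The embedding is complete if and only if the cones cover $N_\Qbb$; the closed orbits then correspond to the maximal cones. The $G$-stable prime divisors correspond to the rays without color. For such a divisor, $\rho_i$ is the primitive generator of the ray, it determines the valuation of $D_i$ on $\Cbb(G/H)$, and $i\in J_O$ if and only if $\rho_i$ lies in the cone of $O$.

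\item[(B) Divisors \cite{Bri89}, {\cite[\S17]{Tim11}}.] The class group of $X$ is $\Zbb^I/\{\dv f_m\}$. If $X$ is complete, then $E\in\Qbb^I$ is
\begin{itemize}
\item $\Qbb$-Cartier if and only if, for each closed orbit $O$, there is $m\in M_\Qbb$ with $J_O\subset Z(m)$;
\item semiample if and only if, for each closed orbit $O$, there is $m\in Q(E)$ with $J_O\subset Z(m)$;
\item ample if and only if, for each closed orbit $O$, there is $m\in Q(E)$ with $J_O=Z(m)$.
\end{itemize}
(These are Brion's criteria, with the convexity of the piecewise linear function of $E$ tested on the vectors $\rho_i$.)

\item[(C) Canonical divisor \cite{Bri97,Pas08}.] The divisor $K=-\sum c_iD_i$ is canonical, where $c_i=1$ if $D_i$ is $G$-stable, and $c_\alpha\geq2$ is the value of $\alpha^\vee$ on the sum of the positive roots which are not combinations of $R$.

\item[(D) Semiample divisors.] A semiample $\Qbb$-divisor on a normal projective variety is $\Qbb$-linearly equivalent to the pull-back of an ample one by a contraction \cite[Theorem 2.1.27]{Laz04}. An action of a connected algebraic group on the source of a contraction descends to its target \cite[Proposition 4.2.1]{BSU13}.
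\end{description}

\subsection{The variety of a polytope}

In the rest of Section~\ref{sec:horo}, $X$ is a projective $G/H$-embedding, $E\in\Qbb^I$ and $Q=Q(E)$. The cones of $X$ cover $N_\Qbb$, so $Q$ is bounded, and each $-\rho_i$ is a non-negative combination of the vectors $\rho_{i'}$. Adding these relations gives
\begin{equation}\label{eq:relation}
\sum_{i\in I}\lambda_i\rho_i=0\qquad\text{with all }\lambda_i>0 .
\end{equation}

\begin{defi}\label{def:XQ}
Suppose that $Q\neq\emptyset$. Let $J_Q$ be the set of $i\in I$ such that $\ell_i$ vanishes identically on $Q$. Let $M_Q$ be the lattice of the elements of $M$ parallel to $Q$, let $R_Q:=R\cup(J_Q\cap(S\setminus R))$, and let $H_Q\supset H$ be the subgroup given by $(R_Q,M_Q)$. For $m\in Q$, let $\Cc_m$ be the cone of the linear forms on $(M_Q)_\Qbb$ that are non-negative on $Q-m$, and let $\Fc_m:=Z(m)\cap(S\setminus R_Q)$. The \emph{variety of $Q$}, denoted by $X_Q$, is the $G/H_Q$-embedding whose colored cones are the $(\Cc_m,\Fc_m)$.
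\end{defi}

These pairs do form a complete colored fan. The $\Cc_m$ form the normal fan of $Q$. If $\alpha\in\Fc_m$, then $\ell_\alpha$ is not constant on $Q$ and has minimum $0$. So $\rho_\alpha$ is not zero on $M_Q$, and for any $m'\in Q$ it lies in $\Cc_{m'}$ if and only if $\alpha\in\Fc_{m'}$. Finally, if $\Cc_{m'}$ is a face of $\Cc_m$, then $m$ lies in the smallest face of $Q$ containing $m'$, so that $\Fc_{m'}\subset\Fc_m$.

The variety $X_Q$ depends only on $Q$ and on the functions $\ell_\alpha$ of the colors, up to translation. In other words, it depends only on the moment polytope $\sum e_\alpha\varpi_\alpha+Q$, on which $\ell_\alpha$ becomes the equation $\alpha^\vee$ of a wall of the dominant chamber. If $J_Q=\emptyset$, that is, if some point of $Q$ has an empty zero set, then $Q$ is full-dimensional and $H_Q=H$. If $J_Q$ contains a color, then $R_Q\neq R$. If it contains another index $i$, then $\rho_i\neq0$ vanishes on $M_Q$. As $\dim G/H=\dim G/P+\operatorname{rk}M$, we obtain
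\begin{equation}\label{eq:dim}
\dim X_Q<\dim X\quad\text{if }J_Q\neq\emptyset .
\end{equation}

\begin{lem}\label{lem:model}
\begin{enumerate}
\item Suppose that some point of $Q$ has an empty zero set. Then the colored cones of $X_Q$ are the $\sigma(Z(m))$ with $m\in Q$. Its $B$-stable prime divisors are indexed, with the same vectors $\rho_i$, by
$$I(E):=(S\setminus R)\cup\{i\in I\mid Z(m)=\{i\}\text{ for some }m\in Q\},$$
and the inequalities indexed by $I(E)$ suffice to define $Q$. The closed orbit $O$ corresponding to a vertex $v$ satisfies $J_O=Z(v)\cap I(E)$, and $\sum_{i\in I(E)}e_iD_i$ is ample on $X_Q$.
\item If $E$ is ample on $X$, then this hypothesis holds, $X_Q=X$ and $I(E)=I$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The normal cone at $m$ is generated by the $\rho_i$ with $i\in Z(m)$, which gives the first claim. Let $m$ be in the relative interior of a facet. Then $Z(m)$ is not empty, and the $\rho_i$ with $i\in Z(m)$ lie on the inner normal ray of this facet. Distinct $G$-stable divisors have distinct rays, so either $Z(m)$ contains a color or it consists of a single $G$-stable index. Hence every facet has an equation indexed by $I(E)$, and the rays without color are those of the $G$-stable indices in $I(E)$. For such an index the minimum of $\ell_i$ on $Q$ is $0$, so $\rho_i\in\Cc_v$ if and only if $i\in Z(v)$. Now (A) gives the list of divisors and the sets $J_O$, and (B) gives the ampleness.

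2. By (B), each $J_O$ with $O$ closed is the zero set of a point $m_O\in Q$. No index $i$ belongs to all these sets: we would have $\rho_i\neq0$, and a maximal cone containing $-\rho_i$ cannot contain $\rho_i$. So the barycenter of the $m_O$ has an empty zero set. By 1, the colored fan of $X_Q$ contains the maximal colored cones of $X$. Since they cover $N_\Qbb$, the two fans are equal.
\end{proof}

\subsection{The morphism of a semiample divisor}

\begin{lem}\label{lem:morphism}
If $E$ is semiample on $X$, then $X_Q$ is projective, and the projection $G/H\to G/H_Q$ extends to a contraction $\phi:X\to X_Q$ which contracts exactly the curves $C$ with $E\cdot C=0$. The inverse image of the open $B$-orbit of $X_Q$ is $X\setminus\bigcup_{i\notin J_Q}D_i$.
\end{lem}

\begin{proof}
Adding a rational multiple of some $\dv f_m$ to $E$ translates $Q$ together with the $\ell_i$. So we may suppose that $0$ is in the relative interior of $Q$. Then $E$ is effective, and $J_Q=\{i\mid e_i=0\}$. Let $\phi:X\to Y$ be the $G$-equivariant contraction given by (D). It contracts the required curves, and $Y$ is a $G/H'$-embedding for some $H'\supset H$, with data $(R',M')$. Since $\phi_*\mathcal O_X=\mathcal O_Y$ and $E$ is effective, we have $E=\phi^*A$ for a unique ample effective $\Qbb$-divisor $A$, which is $B$-stable by uniqueness. We have to identify $Y$ with $X_Q$.

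For $n$ sufficiently divisible, $\phi^*$ identifies $H^0(Y,nA)$ with $H^0(X,nE)$. Comparing $B$-eigenvectors gives $M'\cap nQ(A)=M\cap nQ$. Hence $Q(A)=Q$. By Lemma~\ref{lem:model} applied to $(Y,A)$, this polytope is full-dimensional in $M'_\Qbb$ and has a point with empty zero set. As $0$ is an interior point, all the coefficients of $A$ are positive, and letting $n$ grow gives $M'=M_Q$.

Under $G/H\to G/H'$, the color of index $\alpha\in S\setminus R'$ pulls back to the color of the same index. So $E$ and $A$ have the same positive coefficient at these colors, whereas $e_\alpha=0$ for $\alpha\in R'\setminus R$. Thus $R'=R_Q$, and $A$ and $E$ define the same functions $\ell_\alpha$ for $\alpha\in S\setminus R_Q$. By Lemma~\ref{lem:model} again, $Y=X_{Q(A)}=X_Q$. Finally, the support of $A$ is $Y\setminus Y^0$, and its inverse image is the support of $E$.
\end{proof}

\section{The slices of one polytope}\label{sec:slices}

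From now on $X$, $D$ and $\Pi$ are as in the introduction, and all heights are rational. We set $D^\epsilon:=D+\epsilon K$, so that $Q^\epsilon=Q(D^\epsilon)$, and $X^\epsilon$ is the variety of $Q^\epsilon$. We write $\ell_i(m,\epsilon):=\langle m,\rho_i\rangle+d_i-\epsilon c_i$. We denote by $Z(p)$ the zero set of a point $p\in\Pi$, and by $\Zc^\epsilon$ the set of the zero sets of the points of $\Pi$ of height $\epsilon$.

On $\Pi$, relation \eqref{eq:relation} gives $0\leq\sum\lambda_i\ell_i=\sum\lambda_id_i-\epsilon\sum\lambda_ic_i$, so the height is bounded. Moreover $Q^\epsilon\subset Q^0$, and $Q^0\neq\emptyset$. Hence $\Pi$ is a polytope. Let $0=\epsilon_0<\dots<\epsilon_k$ be the heights of its vertices.

\begin{lem}\label{lem:slices}
\begin{enumerate}
\item We have $k\geq1$, and $\emptyset\in\Zc^\epsilon$ if and only if $0\leq\epsilon<\epsilon_k$.
\item For any $J\subset I$, the set of the $\epsilon$ such that $J\in\Zc^\epsilon$ is convex.
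\end{enumerate}
Let now $1\leq j\leq k$ and $b\in\{\epsilon_{j-1},\epsilon_j\}$.
\begin{enumerate}\setcounter{enumi}{2}
\item The set $\Zc^\epsilon$ is the same for all $\epsilon\in\,]\epsilon_{j-1},\epsilon_j[$, and each of its elements is contained in an element of $\Zc^b$.
\item If the inequalities indexed by $I'\subset I$ define $Q^\epsilon$ for all $\epsilon\in\,]\epsilon_{j-1},\epsilon_j[$, then they define $Q^b$.
\end{enumerate}
\end{lem}

\begin{proof}
1. All the $c_i$ are positive. So a point of $\Pi$ has an empty zero set if and only if it can be moved up vertically inside $\Pi$. This gives the equivalence, and $k\geq1$ because $\emptyset\in\Zc^0$ by Lemma~\ref{lem:model}.

2. A point strictly between two points $p$ and $q$ of $\Pi$ has zero set $Z(p)\cap Z(q)$.

3. Let $p\in\Pi$ have its height in $]\epsilon_{j-1},\epsilon_j[$, and let $\Phi$ be the face of $\Pi$ containing $p$ in its relative interior. The heights of $\Phi$ fill a segment whose ends are heights of vertices, so this segment contains $[\epsilon_{j-1},\epsilon_j]$. The heights of the relative interior of $\Phi$ fill the interior of the segment. The zero set is equal to $Z(p)$ on the relative interior of $\Phi$, and contains $Z(p)$ on all of $\Phi$.

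4. Suppose that $(m,b)$ satisfies the inequalities indexed by $I'$. Join it to a point of $\Pi$ with height in $]\epsilon_{j-1},\epsilon_j[$. By hypothesis the open segment lies in $\Pi$, and $\Pi$ is closed.
\end{proof}

\section{MMP via the slices of $\Pi$}\label{sec:MMP}

We prove Theorem~\ref{th:main} in Sections~\ref{sec:construction}--\ref{sec:gorenstein}, and Theorem~\ref{th:general} in Sections~\ref{sec:factorial} and~\ref{sec:fibers}.

\subsection{The varieties and the morphisms}\label{sec:construction}

For $0\leq\epsilon<\epsilon_k$, Lemma~\ref{lem:model} applies to $D^\epsilon$, by Lemma~\ref{lem:slices}(1). So $X^\epsilon$ is a projective $G/H$-embedding, with colored fan $\{\sigma(J)\mid J\in\Zc^\epsilon\}$ and with $B$-stable prime divisors indexed by $I^\epsilon:=I(D^\epsilon)$. We view any vector of $\Qbb^I$ as a divisor on $X^\epsilon$ by forgetting its coordinates outside $I^\epsilon$. Then $D^\epsilon$ is ample on $X^\epsilon$ with polytope $Q^\epsilon$, and $K$ is a canonical divisor of $X^\epsilon$ by (C).

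By Lemma~\ref{lem:slices}(3), $X^\epsilon$ and $I^\epsilon$ are constant on $]\epsilon_{j-1},\epsilon_j[$. Call them $X_j$ and $I_j$. The divisor $D^\epsilon$ is $\Qbb$-Cartier on $X_j$ for two different values of $\epsilon$, so $X_j$ is $\Qbb$-Gorenstein. Since $X$ is $\Qbb$-Gorenstein, $D^\epsilon$ is ample on $X$ for small $\epsilon>0$, so $X_1=X$ by Lemma~\ref{lem:model}(2).

Let $b\in\{\epsilon_{j-1},\epsilon_j\}$. On $X_j$, the divisor $D^b$ has polytope $Q^b$, by Lemma~\ref{lem:slices}(4) with $I'=I_j$. By Lemmas~\ref{lem:model}(1) and~\ref{lem:slices}(3),
\begin{equation}\label{eq:contained}
\text{for each closed orbit $O$ of $X_j$, the set $J_O$ is contained in an element of $\Zc^b$.}
\end{equation}
So $D^b$ is semiample on $X_j$ by (B), and Lemma~\ref{lem:morphism} gives a contraction $X_j\to X^b$. These are the morphisms $\phi_j$ (for $b=\epsilon_j$) and $\phi_{j-1}^+$ (for $b=\epsilon_{j-1}$ and $j>1$). If $b<\epsilon_k$ the morphism is the identity on $G/H$, hence birational. On the other hand, $\dim Y_k<\dim X$ by \eqref{eq:dim} and Lemma~\ref{lem:slices}(1). This proves assertion 2 of Theorem~\ref{th:main}.

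\subsection{The contracted curves and divisors}\label{sec:contracted}

The morphism $X_j\to X^b$ is the contraction of the face $\{z\in NE(X_j)\mid D^b\cdot z=0\}$. This face is zero only if the contraction is finite, that is, an isomorphism. If $z\neq0$ lies in the face and $\epsilon\in\,]\epsilon_{j-1},\epsilon_j[$, then
$$(\epsilon-b)\,K\cdot z=D^\epsilon\cdot z>0 .$$
So the face contracted by $\phi_j$ is $K$-negative, and the face contracted by $\phi_{j-1}^+$ is $K$-positive.

Since $I^0=I$, we have $\{i\}\in\Zc^0$ for every $G$-stable divisor $D_i$ of $X$. Lemma~\ref{lem:slices}(2) then shows that
\begin{equation}\label{eq:decreasing}
I^{\epsilon'}\subset I^{\epsilon}\qquad\text{for }0\leq\epsilon\leq\epsilon'<\epsilon_k .
\end{equation}
A prime divisor contracted by a morphism of $G/H$-embeddings lies outside $G/H$, so it is $G$-stable and is determined by its vector $\rho_i$. Hence, for $j<k$, the divisors contracted by $\phi_j$ are indexed by $I_j\setminus I^{\epsilon_j}$, and those contracted by $\phi_j^+$ by $I_{j+1}\setminus I^{\epsilon_j}$. The latter set is empty by \eqref{eq:decreasing}, so $\phi_j^+$ is small.

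\begin{rem}
In \cite{Pas15} the family of polytopes is built by induction, deleting the inequality of a $G$-stable divisor when it becomes superfluous. By \eqref{eq:decreasing} and Lemma~\ref{lem:slices}(4), such an inequality remains superfluous up to the height $\epsilon_k$. So we obtain the same polytopes and the same run of the MMP.
\end{rem}

\subsection{The $\Qbb$-Gorenstein alternative}\label{sec:gorenstein}

Let $j<k$. If $Y_j$ is not $\Qbb$-Gorenstein, it is isomorphic neither to $X_j$ nor to $X_{j+1}$. So the faces contracted by $\phi_j$ and $\phi_j^+$ are non-zero, which proves assertion 4.

Suppose now that $Y_j$ is $\Qbb$-Gorenstein. As $\phi_j^+$ is small, $K_{X_{j+1}}$ is the pull-back of $K_{Y_j}$, and so it vanishes on the contracted face. This face is $K$-positive, hence zero, and $\phi_j^+$ is an isomorphism.

Assume that $\phi_j$ contracts no divisor, so that $I^{\epsilon_j}=I_j$. By \eqref{eq:decreasing}, the inequalities indexed by $I_j$ define $Q^\epsilon$ for all $\epsilon$ close to $\epsilon_j$. Let $w$ be a vertex of $\Pi$ of height $\epsilon_j$. It is a vertex of its slice, so it corresponds to a closed orbit $O$ of $Y_j$, with $J_O=Z(w)\cap I_j$. Since $K$ is $\Qbb$-Cartier on $Y_j$, (B) gives $u\in M_\Qbb$ with $\langle u,\rho_i\rangle=c_i$ for all $i\in J_O$. At the point $w+t(u,1)$, the functions $\ell_i$ with $i\in J_O$ vanish, and those with $i\in I_j\setminus J_O$ are positive for $|t|$ small. So $w$ is the midpoint of a segment of $\Pi$, which is impossible for a vertex. This proves assertion 3.

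We have seen that no $\phi_j$ is an isomorphism, which completes the proof of assertion 1 and of Theorem~\ref{th:main}.\qed

\subsection{General divisors on $\Qbb$-factorial varieties}\label{sec:factorial}

Suppose that $X$ is $\Qbb$-factorial, so that its ample divisors form a non-empty open subset of $\Qbb^I$. For $J\subset I$, consider the linear subspace
$$V_J:=\{E\in\Qbb^I\mid\text{there is $u\in M_\Qbb$ with }\langle u,\rho_i\rangle+e_i=0\text{ for all }i\in J\}.$$
Note that $D^\epsilon\in V_J$ whenever $J$ is contained in an element of $\Zc^\epsilon$. Let $\mathcal V$ be the finite set of all the intersections of subspaces $V_J$. We choose $D$ outside every subspace $V+\Qbb K$, with $V\in\mathcal V$, that is different from $\Qbb^I$. Therefore
\begin{equation}\label{eq:general}
\text{if $V\in\mathcal V$ contains some $D^\epsilon$, then $V+\Qbb K=\Qbb^I$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:general}, assertions 1 and 2]
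1. Let $O$ be a closed orbit of $X_j$. The subspace $V_{J_O}$ contains $D^\epsilon$ for all $\epsilon\in\,]\epsilon_{j-1},\epsilon_j[$, so it contains $K$. By \eqref{eq:general} it is equal to $\Qbb^I$, and (B) shows that $X_j$ is $\Qbb$-factorial. If $j<k$ and $Y_j$ is $\Qbb$-Gorenstein, then $Y_j=X_{j+1}$ is $\Qbb$-factorial. The converse is clear.

2. Let $b\in\{\epsilon_{j-1},\epsilon_j\}$ and $V:=\bigcap_{J\in\Zc^b}V_J$. It contains $D^b$, so $V+\Qbb K=\Qbb^I$. Let $E\in V$, and let $O$ be a closed orbit of $X_j$. By \eqref{eq:contained}, we have $J_O\subset Z(m,b)$ for some $m\in Q^b$. Choose $u$ with $\langle u,\rho_i\rangle+e_i=0$ for all $i\in Z(m,b)$. The functions attached to $D^b+tE$ take at $m+tu$ the values
$$\ell_i(m,b)+t\,(\langle u,\rho_i\rangle+e_i).$$
These are zero for $i\in Z(m,b)$, and positive for the other $i$ when $|t|$ is small. By (B), $D^b+tE$ is semiample on $X_j$ for small $t$ of either sign. Hence $E$ vanishes on the face of $NE(X_j)$ on which $D^b$ vanishes. As $V+\Qbb K=\Qbb^I$, a class in this face is determined by its intersection number with $K$. So the face has dimension at most one.
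\end{proof}

\subsection{The fibers of the Mori fibration}\label{sec:fibers}

The next proposition needs no genericity. Together with Lemma~\ref{lem:model}(2), applied to the restriction of an ample divisor, it gives the colored fan of the general fiber of $\phi_k$ for any $D$.

\begin{prop}\label{prop:fiber}
Let $\phi:X\to Y=X_Q$ be as in Lemma~\ref{lem:morphism}. The fibers of $\phi$ over the open $G$-orbit are isomorphic to a projective horospherical variety $F$ with weight lattice $M/M_Q$. The Borel-stable prime divisors of $F$ are the $D_i\cap F$ with $i\in J_Q$, and their vectors are the $\rho_i$. The divisor $D_i\cap F$ is a color if and only if $D_i$ is a color.
\end{prop}

\begin{proof}
Write $H':=H_Q$ and $P':=TH'$, and let $F$ be the fiber over the base point of $Y$.

The right action of the torus $P/H$ on $G/H$ extends to $X$. Indeed, $G/H$ is horospherical under $G\times P/H$, with the same lattice and the same colors, so the colored fan of $X$ defines an embedding for this larger group. The torus is connected, so it preserves each of the finitely many $G$-orbits and $B$-stable prime divisors of this embedding. By (A), the embedding is $X$. In the same way $P'/H'$ acts on $Y$, and $\phi$ is equivariant for $P/H\to P'/H'$.

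Since $M_Q$ is a direct summand of $M$, some subtorus $T'$ of $P/H$ maps isomorphically onto $P'/H'$. Let $U'\subset B$ be the unipotent radical of the parabolic subgroup opposite to $P'$. The group $U'\times T'$ acts on $X$, and by the Bruhat decomposition it acts simply transitively on $Y^0$. Therefore
$$Y^0\times F\simeq\phi^{-1}(Y^0)=X\setminus\bigcup_{i\notin J_Q}D_i .$$
In particular $F$ is normal and irreducible. The group $U'\times T'$ preserves $X^0$ and each $D_i$, and multiplies $f_m$ by a character. So the $D_i\cap F$ with $i\in J_Q$ are distinct prime divisors of $F$, their union is the complement of $X^0\cap F$, and $f_m|_F$ has order $\langle m,\rho_i\rangle$ along $D_i\cap F$.

Let $L'$ be the Levi subgroup of $P'$ containing $T$, and let $L:=(H'\cap L')^\circ$. This group acts on $F$. It contains the derived group of $L'$, so it is reductive, with Borel subgroup $(B\cap H')^\circ$. The set $X^0\cap F$ is the orbit of the base point of $X$ under $B\cap H'$. Being irreducible, it is an orbit of $(B\cap H')^\circ$. The stabilizer of the base point in $L$ contains the maximal unipotent subgroup $U^-\cap L'$. Hence $F$ is a horospherical $L$-variety, and its Borel-stable prime divisors are as stated. Its weight lattice is the character lattice $M/M_Q$ of the torus $(T\cap H')/(T\cap H)$. Finally, $D_i\cap F$ is $L$-stable when $D_i$ is $G$-stable, and $F$ has $|R_Q\setminus R|=|J_Q\cap(S\setminus R)|$ colors. So all the remaining $D_i\cap F$ are colors.
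\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}, assertion 3]
Apply Proposition~\ref{prop:fiber} to $X_k$ and $D^{\epsilon_k}$, and write $J\subset I_k$ for the set $J_Q$. By (B), the rational class group of $F$ is the cokernel of $M_\Qbb\to\Qbb^J$, which is isomorphic to $\Qbb^I/V_J$. As $D^{\epsilon_k}\in V_J$, this space has dimension at most one by \eqref{eq:general}. Since $\dim F>0$, it is spanned by an ample class. So $F$ is $\Qbb$-factorial of Picard number one.

The image of $M_\Qbb$ in $\Qbb^J$ is thus a hyperplane. By \eqref{eq:relation} applied to $F$, it has an equation $\sum\lambda_ip_i=0$ with all $\lambda_i>0$. For an ample divisor on $F$, the functions $(\ell_i)_{i\in J}$ therefore identify its polytope with
$$\Bigl\{p\in\Qbb_{\geq0}^J\ \Bigm|\ \sum\lambda_ip_i=a\Bigr\},$$
where $a>0$ by Lemma~\ref{lem:model}(2). This is a simplex, and each $\ell_i$ vanishes exactly on one of its facets. In particular this holds for the equations $\ell_\alpha$ of the walls. (If $|J|=1$, the simplex is a point, its only facet is empty, and $F$ is a flag variety.)
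\end{proof}

\section{Examples}\label{sec:examples}

We recompute from $\Pi$ two more examples of \cite[Section 5]{Pas15}. As in Example~\ref{ex:flip}, $G=\operatorname{SL}_3$ and $R=\emptyset$, so that $c_\alpha=c_\beta=2$.

\begin{ex}
Let $M=\Zbb(\varpi_\alpha+\varpi_\beta)\simeq\Zbb$, and let $X$ be the $\Pbb^1$-bundle over $G/B$ whose fan has no color. Here $\rho_1=\rho_\alpha=\rho_\beta=1$ and $\rho_2=-1$. For $D=D_1+2D_2+2D_\alpha+2D_\beta$ we have
$$\ell_1=m+1-\epsilon,\qquad\ell_2=-m+2-\epsilon,\qquad\ell_\alpha=\ell_\beta=m+2-2\epsilon .$$
The vertices of positive height are $(0,1)$ and $(\frac23,\frac43)$. The morphism $\phi_1$ contracts $D_1$. The variety $Y_1=X_2$ has both colors on the same ray, so it is $\Qbb$-Gorenstein and not $\Qbb$-factorial. The variety $Y_2$ is a point. This divisor $D$ is not general, since it lies in the proper subspace $V_{\{\alpha,\beta\}}$, which contains $K$. If we replace $D$ by $D+D_\alpha$, then $\Pi$ does not change but $\ell_\alpha$ becomes positive on it. Now $X_2$ is $\Qbb$-factorial and $Y_2=\Pbb^2$.
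\end{ex}

\begin{ex}
Let $H=U^-$, and write $m=x\varpi_\alpha+y\varpi_\beta$. Let $X$ be the embedding whose fan has the color $\beta$ and the rays generated by $\rho_1=-\beta^\vee$, $\rho_2=\alpha^\vee$ and $\rho_3=\beta^\vee-\alpha^\vee$. It is $\Qbb$-Gorenstein and not $\Qbb$-factorial. For $D=3D_1+D_3+D_\alpha+D_\beta$ we have
$$\ell_1=-y+3-\epsilon,\quad\ell_2=x-\epsilon,\quad\ell_3=y-x+1-\epsilon,\quad\ell_\alpha=x+1-2\epsilon,\quad\ell_\beta=y+1-2\epsilon .$$
The vertices of positive height are $(1,1,1)$, $(1,2,1)$ and $(\frac32,\frac74,\frac54)$, so $k=2$. At height $1$ the functions $\ell_2$ and $\ell_\alpha$ coincide, so $\phi_1$ contracts $D_2$. The vertex $(1,1,1)$ gives a closed orbit of $Y_1$ with $J_O=\{3,\alpha,\beta\}$. The equations $\langle u,\rho_i\rangle=c_i$ for $i\in J_O$ read $y-x=1$, $x=2$, $y=2$, and have no solution. So $Y_1$ is not $\Qbb$-Gorenstein, and the first step is a flip although $\phi_1$ contracts a divisor. The second step is a Mori fibration onto $\Pbb^2$.
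\end{ex}

\begin{thebibliography}{BCHM10}

\bibitem[AM13]{AM13} C.~Araujo and D.~Mons\^ores, \emph{On smooth lattice polytopes with small degree}, arXiv:1302.1413.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bri89]{Bri89} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[Bri93]{Bri93} M.~Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993), 369--404.

\bibitem[Bri97]{Bri97} M.~Brion, \emph{Curves and divisors in spherical varieties}, Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997, 21--34.

\bibitem[BSU13]{BSU13} M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

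\bibitem[DHNP13]{DHNP13} S.~Di Rocco, C.~Haase, B.~Nill and A.~Paffenholz, \emph{Polyhedral adjunction theory}, Algebra Number Theory \textbf{7} (2013), 2417--2446.

\bibitem[FP22]{FP22} E.~Floris and B.~Pasquier, \emph{A description of the Sarkisov program of horospherical varieties via moment polytopes}, arXiv:2212.10304.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[KKL16]{KKL16} A.-S.~Kaloghiros, A.~K\"uronya and V.~Lazi\'c, \emph{Finite generation and geography of models}, Adv. Stud. Pure Math. \textbf{70} (2016), 215--245.

\bibitem[Kno91]{Kno91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

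\bibitem[Nob12]{Nob12} E.~E.~Nobili, \emph{Birational geometry of toric varieties}, arXiv:1204.3883.

\bibitem[Pas08]{Pas08} B.~Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--225.

\bibitem[Pas14]{Pas14} B.~Pasquier, \emph{A Minimal Model Program for $\Qbb$-Gorenstein varieties}, arXiv:1406.6005.

\bibitem[Pas15]{Pas15} B.~Pasquier, \emph{An approach of the Minimal Model Program for horospherical varieties via moment polytopes}, J. Reine Angew. Math. \textbf{708} (2015), 173--212. Numbering refers to the November 2012 preprint arXiv:1211.6229.

\bibitem[Pas18]{Pas18} B.~Pasquier, \emph{The log minimal model program for horospherical varieties via moment polytopes}, Acta Math. Sin. (Engl. Ser.) \textbf{34} (2018), 542--562.

\bibitem[Rei83]{Rei83} M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

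\bibitem[Tim11]{Tim11} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
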